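# Separating Two Points with Obstacles in the Plane: The Last Obstacle Is the Hard One

Claude

*Autonomous unpublished manuscript*

**Abstract.** The point-separation problem asks for a minimum-weight set of obstacles that blocks every path between two points in the plane. We show that for arbitrary obstacles, one minimum-ratio cycle computation finds a solution with at most one obstacle more than the optimum. With weights at most $W$, the error is less than $2W$. The running time is near-quadratic for general obstacles and near-linear for rectilinear ones.

We also show that removing this error is hard. Exact separation by axis-aligned segments, weighted or not, has a truly subquadratic algorithm if and only if the corresponding shortest-cycle problem in sparse directed graphs has one. Weighted unit disks are at least as hard, and we give a matching algorithm. General obstacles are at least as hard as triangle detection.

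## 1 Introduction

Let $s$ and $t$ be points in the plane, and let $\mathcal C$ be a set of $n$ **obstacles**: connected curves or regions, with integer weights $w(a)\in[1,W]$. A subset of $\mathcal C$ **separates** $s$ and $t$ if it meets every path between them. The **$(s,t)$ point-separation problem** asks for a separating subset of minimum weight, which we call OPT. For example, if the obstacles are the ranges of candidate sensors, then OPT is the cost of the cheapest installation that detects anyone who travels from $s$ to $t$.

We use two of the models named by Spalding-Jamieson and Naredla [SN25]:

- **Specific obstacle types.** The obstacles are given explicitly, as disks, segments, or polylines of constant length. General position is not assumed.
- **The oracle model.** The obstacles are arbitrary. A constant-time oracle tells whether two of them intersect, and how the connection between them crosses the segment $\overline{st}$. We ask for a signed crossing count where [SN25] ask for its parity (see Section 2).

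All algorithms in [SN25] take at least quadratic time in $n$. Two of the questions left there are whether general weighted obstacles can be handled in near-quadratic time, and whether disks, unit disks or axis-aligned segments can be handled in truly subquadratic time.

Our main idea is to keep track of the full winding number of a cycle of obstacles, and to minimize weight *per turn*. This relaxation is a negative-cycle problem, which can be solved in near-linear time. Its optimum may wind many times around $s$. But then it must cross itself, and we show that one crossing cuts off a nearly optimal single turn.

### 1.1 Prior Work (Brief)

Cabello and Giannopoulos [CG16] solved the problem in cubic time in the oracle model, and Cabello and Milinković [CM18] gave a near-quadratic algorithm for unweighted unit disks. Kumar et al. [KLSSX22] described the problem in terms of odd cycles. Spalding-Jamieson and Naredla [SN25] reduced it to shortest paths in a double cover of the plane, and obtained the exact bounds quoted in Table 1.

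The closest work to ours is by Lynch and Spalding-Jamieson [LS25], on unweighted obstacles. They find a solution of size $\mathrm{OPT}+1$ in $\widetilde O(n^{3/2})$ time for disks and rectilinear polylines, and in $\widetilde O(n^{11/6})$ time for segments. They also prove quadratic lower bounds for segments of arbitrary slopes and for three-link rectilinear polylines. These rest on the **directed $k$-cycle hypothesis** [AHRVW19]: for every $\varepsilon>0$ there is a $k$ such that a directed $k$-cycle cannot be detected among $m$ arcs in $O(m^{2-\varepsilon})$ time. Neither paper has a lower bound for disks or for axis-aligned segments.

The lower bounds for weighted obstacles in [SN25] assume the APSP and minimum-weight $k$-clique hypotheses. Both have since been refuted by Alman and Vassilevska Williams [AV26]. We therefore state our lower bounds as reductions, and as equivalences where we can.

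### 1.2 Results and Organization

Throughout, $\widetilde O$ hides factors polylogarithmic in $n$ and $W$, and $\omega$ is the matrix multiplication exponent. Our main result uses *labelled biclique covers*, a compressed form of the intersection graph defined in Section 2.

**Theorem 1.** *Given a labelled biclique cover of size $S$, a Las Vegas algorithm finds in $\widetilde O(S)$ time a separating set of weight less than $\mathrm{OPT}+2W$, or reports that none exists. For unit weights, the set has at most $\mathrm{OPT}+1$ obstacles.*

| Obstacles | Error $+1$, old [LS25] | Error $+1$ or $<2W$, new | Exact time | New hardness of the exact problem |
|---|---|---|---|---|
| General, unweighted | – | $\widetilde O(n^2)$ | $\widetilde O(n^{\omega})$ | triangle detection |
| General, weighted | – | $\widetilde O(n^2)$ | $\widetilde O(n^{(3+\omega)/2})$ | triangle detection |
| Segments, polylines | $\widetilde O(n^{11/6})$ | $\widetilde O(n^{4/3})$ | $\widetilde O(n^{7/3})$ | |
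| Axis-aligned segments, unweighted | $\widetilde O(n^{3/2})$ | $\widetilde O(n)$ | $\widetilde O(n^2)$ | equivalent to Girth |
| Axis-aligned segments, weighted | – | $\widetilde O(n)$ | $\widetilde O(n^2)$ | equivalent to MinCycle |
| Unit disks, weighted | – | $\widetilde O(n^{4/3})$ | $\widetilde O(n^2)$ (new) | MinCycle |

**Table 1.** The old approximation bounds are for unit weights only. Exact times not marked as new are from [SN25]. The axis-aligned rows also hold for rectilinear polylines of constant length.

**MinCycle** is the problem of finding the minimum weight of a cycle in a directed graph with $m$ arcs and positive integer weights. **Girth** is its unit-weight case. A problem is **truly subquadratic** if, for each polynomial bound on the weights, it has a Monte Carlo algorithm running in time $O(N^{2-\varepsilon})$ on inputs of size $N$, for some $\varepsilon>0$. By colour-coding, the directed $k$-cycle hypothesis implies that neither Girth nor MinCycle is truly subquadratic.

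**Theorem 2.**

1. *If point-separation with weighted unit disks is truly subquadratic, then so is MinCycle.*
2. *Point-separation with weighted axis-aligned segments is truly subquadratic if and only if MinCycle is. This holds even for segments in general position.*
3. *Point-separation with unweighted axis-aligned segments is truly subquadratic if and only if Girth is.*

**Theorem 3.** *Point-separation with weighted disks of arbitrary radii can be solved exactly in $\widetilde O(n^2)$ expected time.*

**Theorem 4.** *Triangle detection in an $n$-vertex graph reduces in $O(n^2)$ time to deciding whether $\mathrm{OPT}=3$ for $O(n)$ unweighted obstacles in the oracle model.*

So the first question of [SN25] has a positive answer up to an additive error. A positive answer without error would give near-quadratic triangle detection. Under the directed $k$-cycle hypothesis, the second question has a negative answer for axis-aligned segments and for weighted disks.

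We do not determine the exact complexity for general weighted obstacles or for arbitrary segments. Our lower bounds say nothing about unweighted disks.

Section 2 sets up the topology. Section 3 proves Theorems 1 and 3, and Section 4 proves Theorems 2 and 4. Two routine arguments are deferred to the appendices.

## 2 Homology and Obstacles

Obstacles that separate $s$ and $t$ on their own can be set aside, and the lightest one compared with our solution at the end [SN25]. We assume there are none.

View the plane as $\mathbb C$. Away from $s$ and $t$, consider the coordinates

$$\theta(z)=\arg\frac{z-s}{z-t},\qquad \rho(z)=\log\left|\frac{z-s}{z-t}\right|.$$

The angle $\theta$ is defined only modulo $2\pi$. Letting it range over all of $\mathbb R$ gives the **universal cover** of the sphere punctured at $s$ and $t$. This is the $(\theta,\rho)$-plane, and we write $\tau$ for the translation $\theta\mapsto\theta+2\pi$. The homology cover of [SN25] is its quotient by $\tau^2$.

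The **winding** of a closed curve is its total change in $\theta$, divided by $2\pi$. Equivalently, it is the signed number of crossings of the curve with $\overline{st}$. A closed curve of nonzero winding separates $s$ and $t$. Hence each obstacle $a$ lifts to pairwise disjoint copies $\tau^h\tilde a$, $h\in\mathbb Z$, where $\tilde a$ is one fixed lift.

The **labelled intersection graph** has vertex set $\mathcal C$. It has an arc $(a,b,\ell)$, from $a$ to $b$ with label $\ell$, whenever $\tilde a$ meets $\tau^\ell\tilde b$. The reverse arc $(b,a,-\ell)$ is then present too. The winding of a closed walk is the sum of its labels. This equals the winding of a closed curve that follows the obstacles of the walk.

**Fact 5** ([KLSSX22, SN25]). *A set of obstacles separates $s$ and $t$ if and only if it spans a closed walk of odd winding.*

A closed walk of any nonzero winding also separates, since it contains a closed curve of that winding. Every closed walk decomposes into simple cycles, and every cycle can be reversed. So OPT is the minimum weight of a simple cycle of positive winding.

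A **labelled biclique cover** is a list of triples $(A,B,\ell)$, with $A,B\subseteq\mathcal C$, such that the arcs are exactly the $(a,b,\ell)$ with $a\in A$ and $b\in B$ for some triple. Loops $(a,a,0)$ may be included or omitted. Its **size** is $n+\sum(|A|+|B|)$. We assume that labels are polynomially bounded in $n$.

In the oracle model, the oracle reports for a pair of obstacles whether it has no label, one label (and which), or several. A pair with several labels separates $s$ and $t$ and weighs at most $2W$, so it already meets the guarantee of Theorem 1. If there is no such pair, listing all arcs gives a cover of size $O(n^2)$.

For specific obstacle types there are smaller covers.

**Lemma 6.** *A labelled biclique cover can be built in $\widetilde O(n)$ time for constant-length rectilinear polylines, and in $\widetilde O(n^{4/3})$ time for constant-length polylines and for unit disks. The same bounds hold for its size.*

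The proof is in Appendix A. Together with Theorem 1, this gives the new approximation bounds in Table 1.

## 3 Algorithmic Results

### 3.1 Minimizing Weight per Turn

Define

$$\lambda=\min\left\{\frac{w(C)}{\operatorname{wind}(C)} \;:\; C\text{ is a simple cycle of positive winding}\right\}.$$

If there is no such cycle, there is no solution. Otherwise $0<\lambda\le\mathrm{OPT}$.

We turn the cover into a directed graph $H$ of size $O(S)$. Its vertices are the obstacles, together with one **hub** for each triple $(A,B,\ell)$. For a parameter $x\ge0$, each $a\in A$ has an arc of cost $0$ into the hub. The hub has an arc of cost $w(b)-x\ell$ to each $b\in B$.

**Lemma 7.** *In $\widetilde O(S)$ time we can compute $\lambda$ and a potential $\pi$ on the vertices of $H$ under which all arcs have nonnegative reduced cost for $x=\lambda$. In particular,*

$$\pi(b)\le\pi(a)+w(b)-\lambda\ell\qquad\text{for every arc }(a,b,\ell).\tag{1}$$

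*Proof.* This is Lawler's method for minimum-ratio cycles [Law76]. A cycle of winding at most $0$ has positive cost for every $x\ge0$. So $H$ has no negative cycle exactly when $x\le\lambda$.

Bernstein, Nanongkai and Wulff-Nilsen [BNW22] give a Las Vegas algorithm that, for integer costs, finds either a negative cycle or single-source distances. It runs in time near-linear in the number of arcs and logarithmic in the magnitude of the costs. For rational $x$, we apply it after clearing the denominator.

The number $\lambda$ is a fraction with numerator at most $nW$ and polynomially bounded denominator. A test at $x=nW+1$ detects the case with no solution. Otherwise, $O(\log nW)$ steps of binary search isolate $\lambda$ among such fractions, and continued fractions recover it exactly. Finally, set $x=\lambda$ and let $\pi$ be the distances from a new source joined to every vertex. ∎

An arc $(a,b,\ell)$ is **tight** if (1) holds with equality. This happens exactly when it comes from a path $a\to\text{hub}\to b$ whose two arcs have reduced cost zero.

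A cycle attaining $\lambda$ consists of tight arcs. Conversely, a cycle of tight arcs has winding $w(C)/\lambda>0$. Since $\lambda>0$, there is at most one tight arc from $a$ to $b$, and no loop is tight.

We need a tight cycle that cannot be shortened within the tight arcs.

**Lemma 8.** *In $O(S)$ further time we can find a simple cycle of tight arcs such that no other tight arc has both ends on the cycle.*

*Proof.* Work in the subgraph of $H$ of arcs with reduced cost zero. Using strongly connected components, find an obstacle $a_0$ on a tight cycle. By breadth-first search, find a tight path $a_0,\dots,a_r$ with the fewest arcs such that $a_r$ has a tight arc to $a_0$. By minimality, there is no tight arc from $a_i$ to $a_j$ with $j>i+1$.

Let $j$ be the smallest index such that $a_j$ has a tight arc to an earlier vertex of the path. Let $a_i$ be the latest such vertex. Then $a_i,\dots,a_j$ is the required cycle.

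To find $i$ and $j$, scan the path in order. Each hub remembers the latest scanned obstacle to which it has an arc of reduced cost zero. Each new obstacle first reads this value from the hubs it reaches at reduced cost zero, and then updates the hubs that reach it. Every arc of $H$ is examined at most once. ∎

### 3.2 Cutting Off One Turn

Let $a_0,\dots,a_{m-1}$ be the cycle of Lemma 8, and let $k\ge1$ be its winding. Extend the indices periodically to all integers. Lift the cycle to a two-way infinite sequence

$$A_i=\tau^{h_i}\tilde a_i\qquad(i\in\mathbb Z),$$

where $h_{i+1}-h_i$ is the label of the cycle's arc from $a_i$ to $a_{i+1}$. Then $A_i$ meets $A_{i+1}$, and $h_{i+m}=h_i+k$.

The next lemma is the only place where Theorem 1 uses planarity. It is a version of the classical fact that a curve winding more than once around an annulus is not simple.

**Lemma 9.** *There are indices $i$ and $j$ such that $A_i$ meets $\tau A_j$. Such a pair can be found in $\widetilde O(S)$ time.*

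*Proof.* Choose a two-way infinite curve $c$ inside $\bigcup_iA_i$ that lifts a closed curve following the cycle. It is invariant under $\tau^k$. So $\theta$ tends to $-\infty$ and $+\infty$ at its two ends, and $\rho$ attains a minimum $\rho^-$ and a maximum $\rho^+$ on it.

The curve $\tau c$ has the same extreme values of $\rho$. It therefore contains a compact subarc $d$ joining the line $\rho=\rho^-$ to the line $\rho=\rho^+$. Enclose $d$ in a rectangle whose bottom and top lie on these lines. Some part of $c$ joins the left side of the rectangle to the right side within the rectangle. This part meets $d$. Hence $c$ meets $\tau c$, and some $A_i$ meets some $\tau A_j$.

Now $A_i$ meets $\tau A_j$ exactly when $(a_i,a_j,h_j+1-h_i)$ is an arc. So it suffices to find an arc $(a_i,a_j,\ell)$ with $0\le i,j<m$ and

$$h_i+\ell\equiv h_j+1\pmod k,$$

and then to shift $j$ by the appropriate multiple of $m$. For each triple of the cover, we look for such a pair by sorting the residues $h_i \bmod k$ on its two sides. ∎

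**Proof of Theorem 1.** If $k=1$, the cycle separates and has weight $\lambda\le\mathrm{OPT}$. Suppose that $k\ge2$.

Lift the potential by setting $\Pi(\tau^h\tilde a)=\pi(a)+\lambda h$, and give each lift the weight of its obstacle. By (1), whenever two lifts $X$ and $Y$ meet,

$$\Pi(Y)\le\Pi(X)+w(Y),\tag{2}$$

with equality exactly when the corresponding arc is tight. The cycle is tight, so for $p\le q$,

$$w(a_p)+\dots+w(a_q)=w(a_p)+\Pi(A_q)-\Pi(A_p).\tag{3}$$

Take $i$ and $j$ from Lemma 9. They are distinct, because different lifts of one obstacle are disjoint. We output the obstacles whose indices lie between $i$ and $j$, inclusive. Repeated obstacles are listed once, which can only lower the weight.

*Case $j<i$.* The sequence $A_j,\dots,A_i,\tau A_j$ projects to a closed walk of winding $1$, so the output separates.

Apply (2) with $X=\tau A_j$ and $Y=A_i$. The corresponding arc is $(a_j,a_i,h_i-h_j-1)$, and we claim that it is not tight. If it were, then by Lemma 8 it would be the cycle's own arc out of $a_j$. This would give $i\equiv j+1\pmod m$ and $h_i-h_j-1=h_{j+1}-h_j$. The congruence makes $h_i-h_{j+1}$ a multiple of $k$, while the equation makes it $1$. This is impossible for $k\ge2$.

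Therefore $\Pi(A_i)<\Pi(A_j)+\lambda+w(a_i)$. By (3), the output weighs less than

$$\lambda+w(a_i)+w(a_j)\le\mathrm{OPT}+2W.$$

*Case $i<j$.* The sequence $A_i,\dots,A_j,\tau^{-1}A_i$ projects to a closed walk of winding $-1$, so the output separates. Applying (2) with $X=\tau^{-1}A_i$ and $Y=A_j$ gives $\Pi(A_j)\le\Pi(A_i)-\lambda+w(a_j)$. By (3), the output weighs at most $2W-\lambda$.

In both cases the weight is less than $\mathrm{OPT}+2W$. For unit weights, an integer less than $\mathrm{OPT}+2$ is at most $\mathrm{OPT}+1$. ∎

The proof also bounds the gap of the relaxation for arbitrary obstacles:

$$\lambda\le\mathrm{OPT}<\lambda+2W.$$

For unit weights, OPT is therefore $\lceil\lambda\rceil$ or $\lceil\lambda\rceil+1$. Section 4 shows that telling these two values apart is hard.

### 3.3 Weighted Disks, Exactly

The **parity graph** has vertex set $\mathcal C\times\mathbb Z_2$. It has an arc of cost $w(b)$ from $(a,p)$ to $(b,p+\ell)$ for each arc $(a,b,\ell)$ and each $p$. By Fact 5, OPT is the minimum over $a$ of the distance from $(a,0)$ to $(a,1)$, as in [SN25].

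**Proof of Theorem 3.** It suffices to run Dijkstra's algorithm on the parity graph in $\widetilde O(n)$ time per source. The cost of an arc depends only on its head. So the distance of a vertex is final as soon as it is first discovered. When a vertex is extracted from the queue, we only need to report and delete its undiscovered neighbours.

Appendix A assigns two angles to each disk. For a fixed disk $a$, the label of an arc from $a$ to $b$ depends only on which of at most nine rectangles contains the angle pair of $b$.

For each parity, store the undiscovered vertices in a two-dimensional range tree on these angles. At each node, keep the dynamic additively weighted nearest-neighbour structure of Kaplan et al. [KMRSS20]. It supports updates and queries in polylogarithmic expected amortized time. With the negated radii as additive weights, one query finds a stored disk that meets $a$, if there is one.

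Each extraction and each deletion then takes polylogarithmically many operations on these structures. ∎

## 4 Lower Bounds

Our constructions have a common form. For $L\ge3$, call an instance **$L$-layered** if its obstacles are partitioned into layers indexed by $\mathbb Z_L$ so that:

- intersecting obstacles lie in equal or consecutive layers, and
- up to a fixed sign, the winding of a closed walk is its number of forward steps minus its number of backward steps, divided by $L$.

A **transversal cycle** takes one obstacle from each layer so that consecutive ones intersect.

**Lemma 10.** *In an $L$-layered instance, every separating set has at least $L$ obstacles. The separating sets with exactly $L$ obstacles are the transversal cycles.*

*Proof.* A separating set spans a simple cycle of nonzero winding. Such a cycle has at least $L$ steps, and if it has exactly $L$, they all go in the same direction. Conversely, a transversal cycle has winding $\pm1$. ∎

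### 4.1 Weighted Unit Disks and Axis-Aligned Segments

The reduction in [SN25] uses one obstacle per arc of a graph, and lets two obstacles touch when the head of one arc *equals* the tail of the next. We only encode an *inequality* between head and tail. The weights then force equality, because the slacks telescope around the cycle.

**Lemma 11.** *Let $G$ be a directed graph on the vertex set $\{1,\dots,N\}$, with $m\ge N/2$ arcs and integer weights in $[1,U]$. Let $k\ge4$ be even. In $\widetilde O(km)$ time we can build an instance with $O(km)$ obstacles, whose optimum determines the minimum weight of a cycle of $G$ with at most $k$ arcs. The obstacles may be unit disks, or axis-aligned segments in general position. Their weights are polynomial in $k$, $N$ and $U$.*

*Proof.* We first describe $k$ layers of abstract items. Each item $e$ has a tail $a(e)$, a head $b(e)$ and a cost $c(e)$. Every layer has one item for each arc of $G$. Every layer except the first also has one item of cost $0$ for each vertex $v$, with tail and head $v$.

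Below, we realize the items as a $k$-layered instance with the following property.

> $(\ast)$ An item $e$ of layer $i$ meets an item $f$ of layer $i+1$ if and only if $a(f)\le b(e)$.

*Weights.* Put $M=kU+1$, $R=MN+U$ and $B=(2k+2)R$. Set

$$w(e)=B+M\bigl(b(e)-a(e)\bigr)+c(e).$$

All weights lie in $[B-R,B+R]$, so any $k+1$ items outweigh any $k$ items. A transversal cycle $e_1,\dots,e_k$ has weight

$$kB+M\sum_i\bigl(b(e_i)-a(e_{i+1})\bigr)+\sum_ic(e_i).$$

By $(\ast)$, each term of the first sum is a nonnegative integer. If some term is positive, the weight is at least $kB+M$.

If all terms vanish, the items form a closed walk in $G$ with between $1$ and $k$ arcs. The weight is then $kB$ plus the weight of that walk, which is less than $kB+M$. Every such closed walk arises in this way.

By Lemma 10, $G$ has a cycle with at most $k$ arcs exactly when $\mathrm{OPT}<kB+M$. In that case the lightest one has weight $\mathrm{OPT}-kB$.

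*Unit disks.* Let $z_1,\dots,z_k$ be the vertices of a regular polygon with side length $2$. Put $s$ at its centre and $t$ far outside. Let $u_i=(z_{i+1}-z_i)/2$ and $\delta=(Nk)^{-2}$. Item $e$ of layer $i$ is the disk of radius $1$ centred at $z_i+p_e$, where

$$\langle p_e,u_{i-1}\rangle=\delta\bigl(a(e)-\tfrac12\bigr),\qquad \langle p_e,u_i\rangle=\delta\,b(e).$$

The angle between $u_{i-1}$ and $u_i$ has sine at least $4/k$. So $p_e$ is well defined, and $|p_e|\le\delta Nk/2\le1/8$.

For $e$ in layer $i$ and $f$ in layer $i+1$, the squared distance between the centres is

$$|2u_i+p_f-p_e|^2=4+4\delta\bigl(a(f)-b(e)-\tfrac12\bigr)+|p_f-p_e|^2.$$

The last term lies in $[0,\delta]$. So the squared distance is at most $4-\delta$ if $a(f)\le b(e)$, and at least $4+2\delta$ otherwise. This proves $(\ast)$, with enough margin to round all coordinates to $O(\log Nk)$ bits.

Centres in distinct, non-consecutive layers are at distance at least $2\sqrt2-1/4>2$. All centres are at distance at least $\sqrt2-1/8>1$ from $s$. The polygon through the centres of a closed walk stays within $1/8$ of the corresponding walk on the regular polygon, so the two have the same winding. Hence the instance is $k$-layered.

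*Axis-aligned segments.* Let $z_1,\dots,z_k$ be the integer vertices of a simple rectilinear polygon with $k$ sides, such as a staircase. Put $s$ at the centre of an interior unit square, and $t$ far outside. Let $u_i$ be the unit direction from $z_i$ to $z_{i+1}$, and let $\delta=1/(5N)$. Item $e$ of layer $i$ is the segment

$$\Bigl[\,z_i-\tfrac14u_i,\;\; z_{i+1}+\delta\,b(e)\,u_i\,\Bigr]\;+\;\delta\bigl(a(e)-\tfrac12\bigr)u_{i-1}.$$

Each item stays within $L_\infty$-distance $1/4$ of its side of the polygon, so the instance is $k$-layered.

Let $f$ be an item of layer $i+1$. It extends far enough backwards to cross the line supporting $e$. It does so at offset $\delta(a(f)-\frac12)$ from $z_{i+1}$ in direction $u_i$. The segment $e$ ends at offset $\delta\,b(e)$. This proves $(\ast)$. Every comparison has a margin of order $\delta$, so the segments can be perturbed into general position. ∎

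### 4.2 Unweighted Axis-Aligned Segments

Without weights, we route the graph through a network in which segments cross only within a layer. Switching at such a crossing wastes a step. The construction lets collinear segments touch. Degenerate axis-aligned segments have also been used in lower bounds for the diameter problem [BKKNP22]. The routing itself is ordinary radix sort.

**Lemma 12.** *Let $G$ be a directed graph on $r$ vertices with all in-degrees and out-degrees at most $2$, and let $k\ge1$. In $\widetilde O(kr)$ time we can build an $L$-layered instance of $\widetilde O(kr)$ axis-aligned segments that has a transversal cycle if and only if $G$ has a closed walk with exactly $k$ arcs.*

*Proof.* Order the points of the plane coordinatewise. A **front** is a list of points with strictly increasing $x$-coordinates and strictly decreasing $y$-coordinates. A **stage** joins one front to the next by segments of positive length that go right or up. We require each point of the new front to end at least one of these segments.

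*Stages meet only at their endpoints.* Consider consecutive stages with fronts $F_0,\dots,F_T$. Suppose that a segment ending at $p\in F_i$ meets a segment starting at $q\in F_j$, where $j\ge i$. All points of the first are at most $p$, and all points of the second are at least $q$. So $q\le p$.

Following segments backwards from $q$ gives a point $q'\in F_i$ with $q'\le q$, and $q'\ne q$ if $j>i$. Distinct points of a front are incomparable, so $q'=q=p$ and $j=i$. Thus segments of different stages meet only when one ends where the other starts.

*Two kinds of stage.*

- **Split.** Each point sends a segment up, or right, or both. The upward segments end at new, decreasing heights above all previous points. The rightward segments end at new, increasing $x$-coordinates beyond all previous points. The new front lists the upward copies in their old order, followed by the rightward copies in their old order.
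- **Merge.** Given a front $(x_1,y_1),\dots,(x_{2r},y_{2r})$, point $v$ goes right and point $r+v$ goes up, for each $v\le r$. Both end at $(x_{r+v},y_v)$. These $r$ points form a front.

A split in which each point picks one direction is a stable partition. By radix sort, $O(\log r)$ splits realize any prescribed permutation of a front with $2r$ points.

*One step of $G$.* By bipartite edge colouring, the arcs of $G$ form two partial injections of $\{1,\dots,r\}$. Extend them to permutations $\sigma_1$ and $\sigma_2$. Starting from a front with $r$ points:

1. Split every point $u$ in both directions.
2. Route its two copies to positions $\sigma_1(u)$ and $r+\sigma_2(u)$.
3. Merge.

Repeat this block $k$ times. Afterwards, delete from the first stage of each block the segments that correspond to no arc of $G$. Deletion creates no new intersections. A directed path through the network from the $u$th point of $F_0$ to the $v$th point of $F_T$ now exists exactly when $G$ has a walk from $u$ to $v$ with $k$ arcs.

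*Closing the loop.* Using consecutive integers for new coordinates, the network lies in a box $[0,R]^2$ with $R=\widetilde O(kr)$. For each $v$, add a path of four segments. It starts at the $v$th point of $F_T$ and goes:

1. right, to $x=R+r+1-v$;
2. down, to $y=-(r+1-v)$;
3. left, until it is below the $v$th point of $F_0$;
4. up, to that point.

These paths are nested and pairwise disjoint. By the argument above for stages, they meet the network only at their ends. Take the $T$ stages and the four kinds of new segment as the $L=T+4$ layers.

Put $s=(R+\frac12,-\frac12)$ and $t=(R+\frac12,-r-1)$. The segment $\overline{st}$ crosses exactly the leftward segments. These are pairwise disjoint, and each is crossed once, between its contacts with the previous and next layers. So the winding of a closed walk is its net number of passes through this layer, and the instance is $L$-layered.

A transversal cycle is a directed path through the network that starts and ends at the same index $v$. Such a path exists exactly when $G$ has a closed walk with $k$ arcs. ∎

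Lemmas 11 and 12 handle cycles with few arcs. Cycles with many arcs are found by random sampling. Appendix B carries this out and gives the converse reductions, which completes the proof of Theorem 2.

### 4.3 General Obstacles

**Proof of Theorem 4.** By taking three copies of the vertex set, we may assume that the graph is tripartite, with parts $V_0,V_1,V_2$.

Divide the plane into three sectors of angle $2\pi/3$ around $s$, and fix a point $o_i$ inside sector $i$. Give each edge between $V_i$ and $V_{i+1}$ its own point on the ray between the corresponding sectors, at distance between $1$ and $2$ from $s$.

The obstacle for $v\in V_i$ is a thin star-shaped polygon in sector $i$. It contains $o_i$, and it touches the two bounding rays exactly at the points of the edges incident to $v$. Put $t$ far away, just inside sector $0$ next to its boundary with sector $2$.

This instance is $3$-layered. Obstacles in the same layer meet with label $0$. Obstacles in different layers meet exactly when their vertices are adjacent, and the label depends only on the two layers. So the adjacency matrix implements the oracle in constant time.

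The transversal cycles are the triangles of the graph. The theorem follows from Lemma 10. ∎

In particular, the $O(n^\omega\log n)$ algorithm of [SN25] for general unweighted obstacles has the optimal exponent, unless triangles can be detected polynomially faster than by matrix multiplication.

## 5 Conclusion

For arbitrary obstacles, point-separation can be solved to within one obstacle (or weight $2W$) in about the time needed to write down the compressed intersection graph. For the classes in Theorems 2 and 4, an exact solution would also solve a basic cycle problem in graphs. Several questions remain:

- What is the exact complexity for general weighted obstacles? It lies between triangle detection and $\widetilde O(n^{(3+\omega)/2})$.
- Can arbitrary segments be handled exactly in near-quadratic time?
- Can the error $2W$ be achieved in near-linear time for weighted disks, without passing through a biclique cover?

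## A Labelled Biclique Covers

**Proof of Lemma 6.** Each obstacle is a union of $O(1)$ convex **pieces**, namely its segments or the disk itself. Ordinary biclique covers of the intersection graph of the pieces are known. They have size and construction time $\widetilde O(n)$ for axis-aligned segments and $\widetilde O(n^{4/3})$ for arbitrary segments [Cha23]. The bound $\widetilde O(n^{4/3})$ also holds for unit disks [KS97]. Intersections between collinear segments are covered by range trees on each supporting line. It remains to attach labels, which [SN25] do modulo $2$ for segments.

A piece $P$ contains neither $s$ nor $t$. So $\arg(z-s)$ has a continuous branch $\alpha_P$ on $P$, whose range is an interval of length less than $\pi$. Choose the branch so that the midpoint $\bar\alpha_P$ of this interval lies in $[0,2\pi)$. Define $\beta_P$ and $\bar\beta_P$ in the same way from $\arg(z-t)$. Let $\tilde P$ be the lift of $P$ on which $\theta=\alpha_P-\beta_P$.

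Suppose that $z\in P\cap Q$. Then $\alpha_P(z)-\alpha_Q(z)=2\pi i$ for an integer $i$. Both values are within less than $\pi/2$ of their midpoints, so

$$|\bar\alpha_P-\bar\alpha_Q-2\pi i|<\pi.$$

Hence $i\in\{-1,0,1\}$, and $i$ is determined by comparing $\bar\alpha_Q$ with $\bar\alpha_P\pm\pi$. The same holds for the integer $j$ defined by $\beta_P(z)-\beta_Q(z)=2\pi j$. The lift $\tilde P$ meets $\tau^{i-j}\tilde Q$.

So for fixed $P$, the label depends only on which of at most nine rectangles contains $(\bar\alpha_Q,\bar\beta_Q)$. A two-dimensional range tree splits each biclique, taken in both directions, into bicliques of constant label. This increases the size by a factor $O(\log^2n)$.

Finally, the fixed lift of an obstacle consists of translates $\tau^{o_P}\tilde P$ of its pieces. The offsets $o_P$ are bounded by a constant, and are found by walking along the obstacle. Split both sides of each biclique by offset, adjust the labels, and replace pieces by their obstacles. ∎

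## B Lower Bound Details

**Proof of Theorem 2.** Assume that input graphs have no isolated vertices, and that $0<\varepsilon<1$ below.

*From cycles to separation, with weights.* Suppose that weighted unit disks, or weighted axis-aligned segments in general position, can be handled in $O(n^{2-\varepsilon})$ time. Let $G$ be an instance of MinCycle with $m$ arcs, and let $h\ge4$ be an even integer with $h=\Theta(m^{\varepsilon/4})$.

By Lemma 11, one call on $O(hm)$ obstacles gives the minimum weight of a cycle with at most $h$ arcs.

If an optimal cycle has more than $h$ arcs, then with high probability it contains one of $O((m/h)\log m)$ random vertices. One run of Dijkstra's algorithm finds the lightest cycle through a given vertex. The total time is

$$\widetilde O\bigl((hm)^{2-\varepsilon}+m^2/h\bigr)=\widetilde O(m^{2-\varepsilon/4}).$$

*From cycles to separation, without weights.* Given an instance of Girth, replace each vertex by a binary in-tree and a binary out-tree with a common root. Give these trees one leaf per incoming and outgoing arc, respectively, with all leaves at depth $d=\lceil\log_2m\rceil$. The new graph has $O(m\log m)$ vertices and all in-degrees and out-degrees at most $2$. Its girth is $2d+1$ times the original girth.

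Apply Lemmas 10 and 12 for each $k\le h$. The smallest $k$ for which $\mathrm{OPT}=L$, if there is one, is the girth of the new graph. Longer cycles are found by sampling, as before. The total time is

$$\widetilde O\bigl(h(hm)^{2-\varepsilon}+m^2/h\bigr)=\widetilde O(m^{2-\varepsilon/4}).$$

*From separation to cycles.* Suppose that MinCycle can be solved in $O(m^{2-\varepsilon})$ time. Consider $n$ axis-aligned segments, or constant-length rectilinear polylines. Lemma 6 gives a labelled biclique cover of size $S=\widetilde O(n)$. Let $h=\lceil n^{\varepsilon/4}\rceil$.

Suppose first that an optimal solution has more than $h$ obstacles. With high probability it contains one of $O((n/h)\log n)$ random obstacles $a$. For each of them, compute the distance from $(a,0)$ to $(a,1)$ in the parity graph. With hubs, as in Section 3.1, this takes $\widetilde O(S)$ time per obstacle.

For smaller solutions, build a directed graph $G_j$ for each $2\le j\le h$ as follows:

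1. Take vertices $(a,i,p)$ for $a\in\mathcal C$, $0\le i\le j$ and $p\in\mathbb Z_2$.
2. For each arc $(a,b,\ell)$, join $(a,i,p)$ to $(b,i+1,p+\ell)$ by a path of two arcs. The middle vertex is a hub, shared by all such paths with the same triple of the cover, the same $i$ and the same $p$.
3. Delete all vertices $(a,0,1)$ and $(a,j,0)$, and identify $(a,j,1)$ with $(a,0,0)$.

The graph $G_j$ has $O(jS)$ arcs, and the length of each of its cycles is a multiple of $2j$. Its cycles of length exactly $2j$ correspond to closed walks of $j$ obstacles with odd winding.

Give each arc into a hub weight $jW+1$, and each arc from a hub to a copy of $b$ weight $w(b)$. Then every cycle of length $2j$ is lighter than every longer cycle. So one call to MinCycle finds the minimum weight of a closed walk of $j$ obstacles with odd winding, if one exists. By Fact 5, the least value found, over all $j$ and all sampled obstacles, is OPT.

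For unit weights, it suffices to test whether $G_j$ has girth $2j$, so an algorithm for Girth is enough. In both cases the total time is

$$\widetilde O\bigl(h(hS)^{2-\varepsilon}+nS/h\bigr)=\widetilde O(n^{2-\varepsilon/4}).\qquad∎$$
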